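\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\spadesuit$\end{rem}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\SES}{\mathrm{SES}}
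\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Sharp rates for the droplet dynamics\\ of a two-dimensional rarefied Kawasaki gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the lattice gas with Kawasaki dynamics on a two-dimensional torus of volume $\ee^{\Theta\beta}$, with binding energy $-U$ and density $\ee^{-\Delta\beta}$, where $\frac32U<\Delta<2U$ and $\beta\to\infty$. Baldassarri, Gaudilli\`ere, den Hollander, Nardi, Olivieri and Scoppola found the exponential order of the time that a quasi-square droplet needs to gain or lose a row, in moderately large volumes and barring coalescence. They also bounded from below the probability that a subcritical droplet grows.

We prove that the update time is asymptotically \emph{exponentially distributed}, and we compute its rate and the exponentially small probability of subcritical growth \emph{up to a factor $1+o(1)$}. Coalescence of initially separated droplets is shown to be negligible at this precision. The results hold for every $\Theta>\Delta$, uniformly in the initial configuration outside a superexponentially small set, for as long as the supercritical clusters hold a bounded number of particles. For a droplet in an equilibrium gas, this proviso has no effect on the time and direction of the update when $\Theta<\Gamma-(2\Delta-U)$, with $\Gamma$ the energy of the critical droplet. For $\Theta<2\Delta-U$ we also find the sharp rate at which the gas creates droplets.
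\end{abstract}

\tableofcontents

\section{Model and results}

Section~\ref{s:back} places the problem in context and Section~\ref{s:model} defines the model. The theorems are in Section~\ref{s:results}, and Section~\ref{s:outline} explains how their proofs are arranged.

\subsection{Background}\label{s:back}

A supersaturated lattice gas at low temperature condenses through droplets that gain and lose rows of particles. Under Kawasaki dynamics every row has to be fetched from the gas or returned to it, so a droplet cannot be studied on its own. For local versions of the model, in which particles interact in a fixed box only, the growth mechanism was found in \cite{dHOS} and sharp asymptotics were obtained in \cite{BdHN}. General accounts are \cite{OV,BdH}.

For the fully interacting gas in a volume $\ee^{\Theta\beta}$, the most detailed description is given by the three papers \cite{I,II,III}. The second of them concerns the evolution of the droplets for $\Delta<\Theta\le\theta$, where $\theta<2\Delta-U$ is explicit. It shows that, unless a coalescence takes place, a collection of quasi-squares keeps its sizes for a time $\ee^{r\beta+o(\beta)}$, with $r$ the resistance of the smallest one. It identifies the most likely change, and it gives a lower bound, on the exponential scale, for the probability that a subcritical quasi-square grows. The third paper deduces the exponential order of the nucleation time for $\Theta<\Gamma-(2\Delta-U)$, and shows that nucleation does not proceed by coalescence.

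We strengthen the description in \cite{II} as follows.
\begin{itemize}
\item[(1)] The update time has an \emph{exponential limit law} with an explicit rate (Theorem~\ref{t:time}).
\item[(2)] The probabilities of the typical transitions, and of \emph{growth against the drift}, are found up to a factor $1+o(1)$ (Theorem~\ref{t:trans}).
\item[(3)] There is \emph{no coalescence}, and each update produces a new quasi-square (Theorem~\ref{t:return}).
\item[(4)] The restriction $\Theta\le\theta$ is removed. Like \cite{II} we use a time horizon, and we bound its effect in the range of volumes of \cite{III} (Theorem~\ref{t:horizon}).
\item[(5)] Droplets are \emph{created} at an explicit rate (Theorem~\ref{t:birth}).
\end{itemize}

\begin{remark}
Prefactors in large volumes were first considered in \cite{BdHS}, for the mean nucleation time from a last-exit biased distribution. The idea that every protocritical shape contributes one random walk capacity, because a planar walk retries until it attaches at a good site, comes from \cite{BdHN,BdHS}. The logarithmic factor in \cite{BdHS} is $\Delta\beta$. In our rates it is $U\beta$, since a protuberance survives for a time of about $\ee^{U\beta}$ only. Sharp results on a droplet without surrounding gas are in \cite{BL,GL}.
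\end{remark}

\begin{remark}
Our proofs do not use the theorems of \cite{I,II,III}, but they borrow several ideas. Recurrence to regular configurations and non-superdiffusivity are central in \cite{I,II}, the merging of rectangles is taken from \cite{G}, and the sliding of bars around a corner from \cite{dHOS}. In place of quasi-random walks we use the Feynman--Kac method for superexponential estimates of \cite{KOV}, together with a bound on the cost of moving a particle by an effective resistance, in the spirit of \cite{C}.
\end{remark}

\subsection{Kawasaki dynamics}\label{s:model}

\paragraph{$\bullet$ Hamiltonian and generator.}
Let $\Lambda_\beta$ be a square torus with $V=\ee^{\Theta\beta}$ sites (up to rounding of the side length). Distances are in the $\ell_\infty$-norm, and $B(x,L)$ is the closed ball with centre $x$ and radius $L$. A configuration is a set $\eta\subset\Lambda_\beta$ of particles. Its energy $H(\eta)$ is $-U$ times the number of nearest-neighbour pairs in $\eta$. A \emph{jump} $\eta\to\eta'$ moves one particle to an empty neighbouring site. Kawasaki dynamics is the Markov chain $(X_t)_{t\ge0}$ in which this jump has rate $\ee^{-\beta[H(\eta')-H(\eta)]_+}$. It is reversible for the grand-canonical weights
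\[
m(\eta)=\ee^{-\beta[H(\eta)+\Delta|\eta|]}.
\]
Throughout,
\[
\tfrac32U<\Delta<2U,\qquad \Theta>\Delta,\qquad \epsilon=2U-\Delta,\qquad\beta\to\infty.
\]
We write $\SES$ for a quantity that is $o(\ee^{-A\beta})$ for every $A$.

\paragraph{$\bullet$ Subcritical and supercritical clusters.}
A \emph{cluster} is a nearest-neighbour connected component of $\eta$, possibly a single particle. Put
\[
\ell_c=\lceil U/\epsilon\rceil,\qquad n_c=\ell_c(\ell_c-1),\qquad \Gamma=(2\ell_c+2)U-(n_c+2)\epsilon .
\]
Let $\cR_K$ be the set of configurations in which the clusters with more than $n_c+2$ particles hold at most $K$ particles in total. The restricted ensemble $\mu_\cR$ of \cite{II} is the normalised restriction of $m$ to $\cR=\cR_0$. We fix an arbitrary $K$, let $\mu$ be the normalised restriction of $m$ to $\cR_K$, and use the time horizon
\[
T^\star=\inf\{t\ge0\colon X_t\notin\cR_K\}.
\]

\subsection{Main results}\label{s:results}

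\subsubsection{Definitions and notation}

\paragraph{$\bullet$ Quasi-squares and rates.}
For $k\ge2$ let $Q_k$ denote an $\lfloor k/2\rfloor\times\lceil k/2\rceil$ quasi-square, in either orientation. It has $n_k=\lfloor k^2/4\rfloor$ particles and $g_k$ orientations, with $g_k=1$ for even $k$ and $g_k=2$ for odd $k$. Start from $Q_k$ with one extra particle attached to a side, and make jumps without ever raising the energy by more than $U$ above its initial value. The clusters of the initial energy that can be reached in this way are called \emph{$k$-protocritical}. Let $N_k$ be their number up to translations. It is a purely combinatorial constant; for instance, $N_3=6$ and $N_4=8$. For $k\ge4$ define
\begin{equation}\label{e:rates}
\lambda_k^+=\frac{4\pi N_k}{g_kU\beta}\,\ee^{-(2\Delta-U)\beta},\qquad
\lambda_k^-=\frac{4\pi N_{k-1}}{g_kU\beta}\,\ee^{-[2U+(\lfloor k/2\rfloor-2)\epsilon]\beta}.
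\end{equation}
The smaller of the two exponents is the resistance of $Q_k$ in \cite{II}.

\paragraph{$\bullet$ Initial configurations.}
Fix $\alpha\in(0,\epsilon/3)$ and a length $R=R(\beta)$ with $R^2=\ee^{(\Delta-\alpha)\beta+o(\beta)}$. Put $R'=R\ee^{-\sqrt\beta}$. Fix $J\ge1$ and $k_1,\dots,k_J\ge4$. A configuration $\eta\in\cR_K$, together with sites $x_1,\dots,x_J$, is \emph{admissible} if each $\eta\cap B(x_i,R)$ is a quasi-square $Q_{k_i}$ containing $x_i$, and these $J$ quasi-squares are distinct. We call them the droplets. There may be any number of further clusters outside the balls. We call $\eta$ \emph{dilute} if, apart from the droplets, no four particles lie in a ball of radius $\ee^{(\Delta+U)\beta/4}$.

\paragraph{$\bullet$ Updates.}
A \emph{clump} is a connected component of $\eta$ when particles at distance at most $\beta$ are joined. The volume $v_i(t)$ of droplet $i$ is the size of the largest clump of $X_t$ that meets $B(x_i,R/2)$. The \emph{update time} is
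\[
\tau=\inf\{t\colon v_i(t)\le n_{k_i-1}\text{ or }v_i(t)\ge n_{k_i}+2\text{ for some }i\}.
\]
In the first case droplet $i$ has lost a row's worth of particles, and we say that it \emph{shrinks}. In the second case it has the two particles that start a new row, and we say that it \emph{grows}. Put
\[
\lambda=\sum_{i=1}^J(\lambda_{k_i}^++\lambda_{k_i}^-),\qquad \omega^\star(\eta)=\PP_\eta(T^\star\le\tau).
\]

\subsubsection{Key theorems: Theorems \ref{t:time}--\ref{t:birth}}

The theorems share an exceptional set. They assert that there is a set $\cN\subset\cR_K$ with
\[
\mu(\cN)=\SES
\]
such that the estimates below hold uniformly in $t\in[0,\infty]$ and in the initial configuration $\eta\notin\cN$. In Theorems~\ref{t:time}--\ref{t:horizon}, $\eta$ is admissible.

\medskip\noindent{\bf (I)} We begin with the law of the update time.

\begin{theorem}{\bf [Update times]}\label{t:time}
For every $\Theta>\Delta$,
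\[
\PP_\eta(\lambda\tau\le t)=1-\ee^{-t}+o(1)+O(\omega^\star(\eta)).
\]
\end{theorem}

\noindent{\bf (II)} The second theorem tells which droplet is updated and how. The error $o(1)$ in \eqref{e:grow} is a relative one, so the estimate is sharp also when growth is exponentially unlikely.

\begin{theorem}{\bf [Typical and atypical transitions]}\label{t:trans}
For every $\Theta>\Delta$ and every $i$,
\begin{align}
\PP_\eta(\lambda\tau\le t,\ \text{droplet $i$ grows})&=\frac{\lambda_{k_i}^+}{\lambda}\big[1-\ee^{-t}+o(1)\big]+O(\omega^\star(\eta)),\label{e:grow}\\
\PP_\eta(\lambda\tau\le t,\ \text{droplet $i$ shrinks})&=\frac{\lambda_{k_i}^-}{\lambda}\big[1-\ee^{-t}\big]+o(1)+O(\omega^\star(\eta)).\label{e:shrink}
\end{align}
\end{theorem}

\noindent{\bf (III)} The third theorem describes the system before and just after the update.

\begin{theorem}{\bf [No coalescence and return to a quasi-square]}\label{t:return}
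The estimates \eqref{e:grow}--\eqref{e:shrink} remain true when the following requirements are added to the events.
\begin{itemize}
\item[(a)] Before time $\tau$, each $B(x_j,R/2)$ meets exactly one clump with three or more particles, and this clump stays within distance $\ee^{(\Delta-U+\alpha)\beta}=o(R)$ of $x_j$.
\item[(b)] If $T^\star>\tau+\ee^{(\Delta+\alpha)\beta}$, then at some time in $[\tau,\tau+\ee^{(\Delta+\alpha)\beta}]$ the ball $B(x_i,R/3)$ contains a quasi-square $Q_{k_i+1}$, respectively $Q_{k_i-1}$, with no other particle within distance $R'$. When a $2\times2$ square shrinks, the requirement is instead that the particles in this ball have mutual distances larger than $R'$.
\end{itemize}
\end{theorem}

\noindent{\bf (IV)} The fourth theorem gives two situations in which the terms $O(\omega^\star)$ can be dropped.

\begin{theorem}{\bf [Effect of the time horizon]}\label{t:horizon}
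Let $K\ge\sum_i(n_{k_i}+2)$.
\begin{itemize}
\item[(a)] If $\Theta<2\Delta-U$ and $\eta$ is dilute, then $\omega^\star(\eta)=o(\lambda^+_{k_1}/\lambda)$.
\item[(b)] Let $\Theta<\Gamma-(2\Delta-U)$ and $J=1$. Draw the configuration around the droplet from $\mu_\cR$, conditioned on $B(x_1,R)$ being empty. Then the mean of $\omega^\star(\eta)$ is $o(\lambda^+_{k_1}/\lambda)$.
\end{itemize}
\end{theorem}

In both situations a single $\ell_1\times\ell_2$ quasi-square with $2\le\ell_1<\ell_c$ and $\ell_1\le\ell_2$ therefore grows with probability
\[
[1+o(1)]\,\frac{N_{\ell_1+\ell_2}}{N_{\ell_1+\ell_2-1}}\,\ee^{-(U-\ell_1\epsilon)\beta}.
\]
The exponent is that of the lower bound in \cite{II}. For example, a $2\times2$ square dissolves at rate $\frac{24\pi}{U\beta}\ee^{-2U\beta}$ and grows with probability $[\frac43+o(1)]\ee^{-(2\Delta-3U)\beta}$.

\medskip\noindent{\bf (V)} The last theorem concerns the gas without droplets.

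\begin{theorem}{\bf [Creation of a droplet]}\label{t:birth}
Let $\Theta<2\Delta-U$, let $\eta$ be dilute with no droplets, and let $\tau_0$ be the first time a $2\times2$ square appears. Then
\[
\PP_\eta(\lambda_0\tau_0\le t)=1-\ee^{-t}+o(1),\qquad \lambda_0=\frac{24\pi}{U\beta}\,V\ee^{-(4\Delta-2U)\beta}.
\]
\end{theorem}

\begin{remark}
Started from $\mu_\cR$, the dynamics visits $\cN$ before time $T^\star\wedge\ee^{A\beta}$ with probability $\SES$, for every $A$; see \eqref{e:hit}. Hence the theorems apply at any stopping time within this horizon at which the configuration is admissible. For $J=1$, Theorem~\ref{t:return}(b) restores admissibility with $R'$ in place of $R$, and $R'$ has the same exponent $\alpha$. The theorems can thus be applied to any fixed number of successive updates. In this sense the droplet follows the birth-and-death chain with rates \eqref{e:rates}. We do not need to assume that $U/\epsilon\notin\mathbb N$.
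\end{remark}

\begin{remark}
In \cite{II} an update is recorded at the first return to a regular configuration with different quasi-squares. We record it by the volume, and Theorem~\ref{t:return} shows that the new quasi-square follows after a time $o(1/\lambda)$. The upper bound in \eqref{e:grow} thus concerns growth before the volume has dropped to $n_{k_i-1}$. We do not obtain the sharp probability that a supercritical droplet shrinks, and we do not revisit the superexponential bounds on return and update times in \cite{II}. In the arXiv version of \cite{II} the resistance of the gas is $4\Delta-2U-\theta$ for all $\Theta\le\theta$. By Theorem~\ref{t:birth}, $\theta$ should be read as $\Theta$ in that formula.
\end{remark}

\subsection{Outline}\label{s:outline}

We cut time into windows slightly shorter than $R^2$. Within a window the gas splits into independent groups of boundedly many particles, so the chance of an update is a local function of the configuration. Reversibility gives both the exact mean of this function and a uniform bound on it. It remains to replace its time average by its mean. This is cheap in two dimensions: the effective resistance of the whole torus is $O(\beta)$, so a particle can be exchanged with the entire gas at a cost that is polynomial in $\beta$, whatever the value of $\Theta$.

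Section~\ref{s:tools} develops these tools. Section~\ref{s:thm} derives the theorems from four propositions. These are proved in Section~\ref{s:prop}, subject to three lemmas on finite systems, which are proved in Section~\ref{s:lem}. Appendices~\ref{a:env} and~\ref{a:geo} contain static and geometric estimates.

\section{Key tools}\label{s:tools}

Section~\ref{s:not} fixes notation and explains how a droplet is followed. Section~\ref{s:env} controls the environment, Section~\ref{s:exch} estimates occupation times, and Section~\ref{s:rec} proves a recurrence property.

\subsection{Definitions and notations}\label{s:not}

\paragraph{$\bullet$ Scales.}
Put $\rho=\ee^{-\Delta\beta}$, $u=\ee^{-U\beta}$, $h=R^2\ee^{-\sqrt\beta}$, $D=\beta^2\sqrt h$ and
\[
q=hu^2=\ee^{-(\epsilon+\alpha)\beta+o(\beta)},\qquad
\kappa=\frac1{hu}=\frac uq=\ee^{-(\Delta-U-\alpha)\beta+o(\beta)}.
\]
We fix a large integer $M$. Constants $c,C>0$ may change from line to line and may depend on $M$ and on the fixed parameters.

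\paragraph{$\bullet$ Networks.}
The conductance of a jump $\eta\to\eta'$ is $m(\eta)\wedge m(\eta')$. We write $\cE(f)$ for the Dirichlet form, i.e., the sum over unoriented jumps of the conductance times the squared increment of $f$, and $\langle F\rangle=\sum_\eta m(\eta)F(\eta)$. We use the Dirichlet principle for capacities, and the following bounds on hitting times $T_A$ in a finite network \cite{BdH}:
\begin{equation}\label{e:net}
\PP_\xi(T_Z<T_A)\le\frac{\capa(\xi,Z)}{\capa(\xi,A)},\qquad \EE_\xi T_A\le\frac{m(A^c)}{\capa(\xi,A)}.
\end{equation}
We also use two standard facts about the square lattice with unit conductances (see e.g.\ \cite{LL}). In a torus, or a rectangle of bounded aspect ratio, of diameter $L\ge2$, effective resistances are at most $C\log L$. If $G$ has finite support in $\Z^2$ and $\bar G$ is its average over a square of side $L$ at distance $L$ from the origin, then the asymptotics of the potential kernel give
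\begin{equation}\label{e:rw}
|G(0)-\bar G|^2\le\Big(\frac{\log L}{2\pi}+C\Big)\sum_{\text{bonds}}|\nabla G|^2.
\end{equation}

\paragraph{$\bullet$ Shapes.}
A \emph{shape} is a finite configuration up to translations. Its \emph{base point} is its first particle in lexicographic order. Let $p(\xi)$ be half the perimeter of $\xi$, so that
\[
m(\xi)=u^{p(\xi)}\ee^{\epsilon\beta|\xi|}.
\]
A jump is \emph{uphill} if it increases $p$. If $\xi$ meets $a$ rows and $b$ columns, then $p(\xi)\ge a+b$ and $|\xi|\le ab$. Hence $|\xi|\le n_{p(\xi)}$. A \emph{$k$-minimiser} is a shape with $p=k$ and more than $n_{k-1}$ particles. It is a single cluster whose rows and columns are intervals, and it has $n_k$ particles only if it is a quasi-square.

A \emph{$j$-path} is a sequence of jumps along which $p\le j$. Thus the $k$-protocritical shapes are the $(k+1)$-minimisers that are joined by a $(k+2)$-path to $Q_k$ plus one particle. For $k\ge4$, let $\cV_k$ be the set of shapes that are joined by a $(k+2)$-path to a $k$-minimiser, or to $Q_k$ plus one particle. A $k$-minimiser is \emph{stable} if it is not $(k-1)$-protocritical. A stable one with $n_{k-1}+1$ particles is a \emph{trap}. Let $\cB_k$ be the set of $k$-minimisers with $n_{k-1}+2$ particles. The following lemma is proved in Appendix~\ref{a:geo}.

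\begin{lemma}\label{l:geo}
Let $k\ge4$.
\begin{itemize}
\item[(a)] A $k$-minimiser other than $Q_k$, plus one particle at any site, is joined to a $k$-minimiser by a $(k+2)$-path. All shapes of the form $Q_k$ plus one particle are joined to each other by $(k+2)$-paths.
\item[(b)] There is a $C_0=C_0(k)\ge2$ such that every element of $\cV_k$ with at least $n_{k-1}+2$ particles and diameter larger than $C_0$ is a $k$-minimiser plus a particle at distance larger than $3$ from it.
\item[(c)] A $(k+1)$-path from a stable $k$-minimiser stays in the circumscribed rectangle of that minimiser, and all $k$-minimisers on it are stable.
\end{itemize}
\end{lemma}

\paragraph{$\bullet$ Following a droplet.}
A \emph{singleton} is a clump of one particle. A particle is \emph{light} if its clump has at most three particles. The \emph{involved set} of a jump consists of the particles that are in the clump of the jumping particle before or after the jump. It is a union of clumps at both times. For $\nu\in\{3,4\}$, a \emph{$\nu$-birth} is a jump whose involved set has at least $\nu$ particles and, before the jump, consists of clumps with fewer than $\nu$ particles.

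Single out a clump with shape in $\cV_k$ and call it the droplet, of \emph{level} $k$. Consider a jump whose involved set contains the droplet, and let $\xi,\xi'$ be this set before and after the jump.
\begin{itemize}
\item If $p(\xi)\vee p(\xi')\ge k+3$, then the jump is an \emph{upward exit}. It is \emph{standard} if $\xi$ consists of a $k$-protocritical droplet and a singleton, and $p(\xi')=p(\xi)=k+3$.
\item Otherwise $\xi$ is the droplet, or else the droplet is a $k$-minimiser and $\xi$ contains one further singleton. In both cases $\xi'\in\cV_k$, by Lemma~\ref{l:geo}(a). If $\xi'$ has a clump with more than $n_{k-1}$ particles, then this clump is the new droplet; it is all of $\xi'$ or a $k$-minimiser. If not, then the jump is a \emph{downward exit}.
\end{itemize}
A jump is \emph{heavy} if its involved set has at least three particles and does not contain the droplet. The jumps that are neither exits nor heavy form a set that is closed under reversal. Until an exit, the droplet gains and loses one particle at a time, and it is a $k$-minimiser before each gain and after each loss. By Lemma~\ref{l:geo}(b), a downward exit starts from a droplet with $n_{k-1}+1$ particles.

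An \emph{excitation} starts when a stable droplet makes an uphill jump and goes on to reach $p\ge k+2$ with the same particles, before it returns to $p=k$ and no later than its exit.

\begin{lemma}\label{l:exc}
Given the past, excitations start at rate at most $Cu^2$. A stable droplet cannot get below its current size without an excitation. In particular, $j$ excitations start within time $2h$ with probability at most $(Cq)^j$.
\end{lemma}

\begin{proof}
Jumps to $p\ge k+2$ have total rate at most $Cu^2$, and jumps to $p=k+1$ at most $Cu$. After a jump of the second kind the droplet moves in a bounded set of shapes, by Lemma~\ref{l:geo}(c), and it cannot gain a particle without an exit. From each of these shapes it can return to $p=k$ by boundedly many jumps of rate $1$. So it goes further uphill first with probability at most $Cu$. The second claim follows from Lemma~\ref{l:geo}(c) for droplets with at least $n_{k-1}+2$ particles, since they are stable whenever they return to their size from above. For a trap the claim is to be read as holding until it gains a particle. The last claim follows from the strong Markov property.
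\end{proof}

\subsection{Environment estimates}\label{s:env}

A configuration is \emph{sparse} if it has at most $2\rho V$ particles, and at most $M$ in each ball of radius $4R$. Let $\cX^*$ be the set of sparse $\eta\in\cR_K$ such that $|\eta|\le(1+\beta^{-1/2})\rho V$ and at least $(1-\beta^{-1/2})\rho V$ particles have no other particle within distance $R$. A probability is \emph{negligible} if it is at most $\ee^{-A(M)\beta}$ for large $\beta$, where $A(M)\to\infty$ as $M\to\infty$. Appendix~\ref{a:env} proves the following.

\begin{lemma}\label{l:env}
$\mu(\cR_K\setminus\cX^*)$ is negligible, and $\mu_\cR\le\ee^{C\beta}\mu$ with $C$ independent of $M$.
\end{lemma}

By reversibility, $\PP_\mu(X_t=\eta,\,t<T^\star)\le\mu(\eta)$. The total jump rate is at most $2V$, so for every set $Z$,
\begin{equation}\label{e:hit}
\PP_\mu(X\text{ visits $Z$ before }t\wedge T^\star)\le(1+2Vt)\,\mu(Z).
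\end{equation}
All times in the proofs are less than $\ee^{4\Delta\beta}$. Up to a negligible event, $X$ therefore stays in $\cX^*$ before $T^\star$.

By Markov's inequality, an event that is negligible under $\PP_\mu$ is negligible under $\PP_\eta$ for all $\eta$ outside a negligible set. We put all such sets, and their translates, into $\cN$, and \emph{we omit negligible terms from now on}. This proves the theorems for each large $M$, with $\mu(\cN)$ negligible. Letting $M\to\infty$ slowly enough then gives $\mu(\cN)=\SES$.

\paragraph{$\bullet$ Groups.}
The \emph{groups at scale $t$} are the connected components obtained by joining particles at distance at most $\beta^2\sqrt t$. When no scale is mentioned, $t=h$. In a sparse configuration a group at scale $t\le h$ has at most $M$ particles.

\begin{lemma}\label{l:groups}
Let $u^{-1}\le t\le h$. From any sparse configuration, with probability $1-\SES$, no particle moves further than $\frac13\beta^2\sqrt t$ up to time $4t$. Moreover, the dynamics can be coupled to independent Kawasaki dynamics on $\Z^2$, one for each group at scale $t$, so that they agree up to time $4t$ with probability $1-\SES$.
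\end{lemma}

\begin{proof}
Consider at most $M$ labelled particles on $\Z^2$, and apply the method of Davies \cite{D}. Conjugating the generator by $\ee^{\gamma G}$, with $G$ a coordinate of a particle and $|\gamma|\le1$, gives an operator whose quadratic form in $\ell^2(m)$ is at most $C\gamma^2$. Hence
\[
\PP_\xi(X_s=\xi')\le\sqrt{m(\xi')/m(\xi)}\;\ee^{-|\gamma|d+Cs\gamma^2},
\]
where $d$ is the largest displacement between $\xi$ and $\xi'$. The square root is at most $\ee^{C\beta}$. Take $|\gamma|=t^{-1/2}$ and sum over $\xi'$ with $d\ge\frac13\beta^2\sqrt t$ and over integers $s\le4t+1$. The result is $\SES$. Other times are covered because the system stays put for a unit of time with probability at least $\ee^{-4M}$. Finally, as long as the displacements are this small, independently evolving groups do not interact.
\end{proof}

\paragraph{$\bullet$ Time averages.}
We write \emph{$F\preceq G$ on $\Omega$ with error $e$} if
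\[
\langle(F-G)f^2\rangle\le\beta^Ce\,\cE(f)\qquad\text{for all $f\ge0$ that vanish outside $\Omega$}.
\]
We write $F\simeq G$ if $F\preceq(1+o(1))G$ and $(1-o(1))G\preceq F$.

\begin{lemma}\label{l:fk}
Let $F\preceq G$ on $\Omega\subset\cX^*$ with error $e$, where $|F|,|G|,e^{-1}\le\ee^{C\beta}$. With $\PP_\mu$-probability $1-\SES$,
\[
\int_s^tF(X_r)\dd r\le\int_s^tG(X_r)\dd r+\beta^Ce
\]
for all $s<t\le T^\star\wedge\ee^{4\Delta\beta}$ such that $X$ stays in $\Omega$ during $[s,t)$.
\end{lemma}

\begin{proof}
Put $W=(F-G)/(\beta^Ce)$. The generator plus $W$, with Dirichlet condition outside $\Omega$, is a non-positive operator. By the Feynman--Kac formula, for fixed $s<t$,
\[
\EE_\mu\Big[\ee^{\int_s^tW(X_r)\dd r};\ s<T^\star,\ X\in\Omega\text{ on }[s,t]\Big]\le1 .
\]
So on this event the integral exceeds $\beta^2$ with probability at most $\ee^{-\beta^2}$. Take a union bound over a grid of times with exponentially small mesh.
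\end{proof}

\subsection{Exchange of particles with the gas}\label{s:exch}

The \emph{hull} of $\zeta$ is the smallest union of rectangles at mutual distances at least $5$ that contains $\zeta$. It is obtained by repeatedly replacing two rectangles that are too close by their circumscribed rectangle, and it is monotone in $\zeta$. A rectangle built from $j$ particles has diameter at most $10j$. The first one built from more than $M$ particles would have at most $2M$, and would contradict sparsity. So for sparse $\zeta$ all the rectangles have bounded diameter.

A site $y\notin\zeta$ is \emph{exposed} if a path of empty sites joins it to the complement of the hull. A light particle is exposed with respect to the other particles. Let $\cE_\zeta(f)$ be the part of $\cE(f)$ that comes from jumps $\zeta\cup y\to\zeta\cup y'$, so that $\sum_\zeta\cE_\zeta(f)=\cE(f)$.

\begin{lemma}\label{l:move}
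If $\zeta$ is sparse and $y,z$ are exposed, then
\[
\rho\,m(\zeta)\,[f(\zeta\cup y)-f(\zeta\cup z)]^2\le C\beta\,\cE_\zeta(f).
\]
\end{lemma}

\begin{proof}
All conductances in $\cE_\zeta$ are at least $\rho\,m(\zeta)$. Using paths of bounded length, we may assume that $y,z$ lie outside the hull. Extend $f(\zeta\cup\cdot)$ from the complement of the hull to each rectangle by its value at one site of the ring around that rectangle. This multiplies the sum of squared increments by at most $C$. Now use that the resistances of the torus are at most $C\log V\le C\beta$.
\end{proof}

We average Lemma~\ref{l:move} over the sites $z$ at distance larger than $\beta$ from $\zeta$. There are $(1-o(1))V$ of them. This gives a rough and a sharp way of removing a particle.

\paragraph{$\bullet$ Rough removal.}
Let $f$ vanish outside the sparse configurations, and let $\|\cdot\|$ be the supremum over these. Let $a(\zeta,y)\ge0$ vanish unless $y$ is exposed. Suppose that $\sum_ya(\zeta,y)m(\zeta\cup y)\le\rho\,m(\zeta)A(\zeta)$, where $A$ does not decrease when a singleton is added. A sparse configuration can be written as $\zeta\cup z$ in at most $2\rho V$ ways, so
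\begin{equation}\label{e:rough}
\sum_{\zeta,y}a(\zeta,y)\,m(\zeta\cup y)f(\zeta\cup y)^2\le C\rho\,\langle Af^2\rangle+C\beta\|A\|\,\cE(f).
\end{equation}

Call \emph{anchors} either all the particles in a given region, or the base points of the clumps in a given region that have a given shape with at least four particles. For $u^{-1}\le L^2\le4R^2$, let $Y_j$ be the number of anchors that have at least $j$ other light particles within distance $L$. Then
\begin{equation}\label{e:count}
\langle Y_jf^2\rangle\le C\rho L^2\langle Y_{j-1}f^2\rangle+C\beta L^2\|Y_0\|\,\cE(f),\qquad j\ge1.
\end{equation}
Indeed, an anchor counted by $Y_j$ has, within distance $L+1$, another light particle $y$ with at most one neighbour. After removal of $y$ the anchor is counted by $Y_{j-1}$. Near a given anchor there are at most $CL^2$ sites without a neighbour and at most $4M$ sites with one. So \eqref{e:rough} applies with $A=C(L^2+u^{-1})Y_{j-1}$.

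\paragraph{$\bullet$ Sharp removal.}
Let $f$ vanish outside $\cX^*$, let $B$ be a ball of radius $R$ or $R/2$, and let $\xi\cup y$ lie in $B$ at distance larger than $\beta$ from its complement, with $y$ exposed for $\xi$. Put
\[
\phi_B(\xi)^2=\sum_{\zeta\cap B=\emptyset}m(\zeta)f(\xi\cup\zeta)^2,\qquad \cE_B^\xi=\sum_{\zeta\cap B=\emptyset}\cE_{\xi\cup\zeta}(f).
\]
Then, with $o(1)$ uniform in $f$,
\begin{equation}\label{e:sharp}
\big|\phi_B(\xi\cup y)-(1+o(1))\phi_B(\xi)\big|^2\le\frac{C\beta}{\rho\,m(\xi)}\,\cE_B^\xi .
\end{equation}
To see this, let $z$ be uniform among the sites outside $B$ at distance larger than $\beta$ from $\xi\cup\zeta$. By Lemma~\ref{l:move} and the triangle inequality, \eqref{e:sharp} holds with $(1+o(1))\phi_B(\xi)$ replaced by the square root of $\sum_\zeta m(\zeta)\EE_zf(\xi\cup\zeta\cup z)^2$. In this sum $m(\zeta)=m(\zeta\cup z)/\rho$, and each configuration in $\cX^*$ arises from $(1+o(1))\rho V$ choices of $z$. So the sum equals $(1+o(1))\phi_B(\xi)^2$. We pass from \eqref{e:sharp} to squares by means of $(a+b)^2\le(1+\beta^{-1})a^2+(1+\beta)b^2$.

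\paragraph{$\bullet$ Occupation times.}
Fix a site $x$ and put $B'=B(x,R/2)$. Let $\Omega_k$ be the set of sparse configurations in which exactly one clump with at least three particles meets $B'$, and this clump, the droplet, lies in $B(x,R/4)$ and has its shape in $\cV_k$. The droplet is \emph{alone} if $B'$ contains no other particle.

\begin{lemma}\label{l:unstable}
On $\Omega_k$, $\one\{\text{the droplet is not stable}\}\preceq\beta^C\rho/u$ with error $1/u$.
\end{lemma}

\begin{proof}
Take the particles in $B(x,R)$ as anchors and $L^2=1/u$. By \eqref{e:count}, the claimed bound holds for $Y_1$. It remains to treat configurations with no other particle within distance $u^{-1/2}$ of the droplet.

Let $\chi\in\cV_k$ be a clump that is not stable. Either $p(\chi)\ge k+1$ or $\chi$ is $(k-1)$-protocritical. In both cases a $(p(\chi)+1)$-path leads from $\chi$ to a shape that is stable or is not a clump. There are at most $\beta^C$ shapes of clumps, so a shortest such path has length at most $\beta^C$, and the other particles do not obstruct it. It leads from $\eta$ to a configuration $\eta'$ of one of three kinds:
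\begin{itemize}
\item the droplet is stable, and $m(\eta)\le u\,m(\eta')$;
\item a singleton has left a $k$-minimiser, so that $Y_1(\eta')\ge1$ and $m(\eta)\le m(\eta')/u$;
\item no clump with more than $n_{k-1}$ particles is left, so that $f(\eta')=0$.
\end{itemize}
The conductances along the path are at least $u\,m(\eta)$, and each jump and each $\eta'$ is used by at most $\beta^C$ paths. In the second case the singleton is within distance $\beta+1$ of a particle in $B(x,R)$, so \eqref{e:rough} with $A=\beta^C$ bounds the sum of $m(\eta')f(\eta')^2$ by $\beta^C(\rho\langle f^2\rangle+\cE(f))$. The claim follows from the Cauchy--Schwarz inequality and $u\le\rho/u$.
\end{proof}

Let $\cS_k$, $k\ge4$, be the set of shapes that form one group and consist of a clump $Q_k$ and two further particles.

\begin{proposition}\label{p:occ}
The following hold on $\Omega_k\cap\cX^*$, with error $1/\rho$ in (a) and (b).
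\begin{itemize}
\item[(a)] For every stable shape $\chi$,
\[
\one\{\text{droplet $\chi$, alone}\}\simeq\frac{m(\chi)}{g_km(Q_k)},\qquad
\one\{\text{droplet $\chi$, not alone}\}\preceq C\rho R^2\frac{m(\chi)}{m(Q_k)}.
\]
\item[(b)] Call a configuration \emph{rare} if the droplet is not $Q_k$ or if $B(x,R)$ contains at least three light particles. Then $\one\{\text{rare}\}\preceq\ee^{-3\alpha\beta+o(\beta)}$.
\item[(c)] Let $\varphi\ge0$ be a function of shapes that vanishes outside $\cS_k$. With error $\|\varphi\|_\infty/\rho$,
\[
\varphi(\eta\cap B')\simeq\frac1{g_km(Q_k)}\sum_{\xi\in\cS_k}m(\xi)\varphi(\xi).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For a shape $\xi$ of diameter at most $MD$, let $\phi(\xi)^2$ be the sum of $\phi_{B'}^2$ over the translates of $\xi$ that meet $B(x,R/3)$. Only those that meet $B(x,R/4)$ contribute, so there are no boundary effects, and
\[
m(\xi)\phi(\xi)^2=\big\langle\one\{\eta\cap B'\text{ has shape }\xi\}f^2\big\rangle.
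\]
By the triangle inequality, \eqref{e:sharp} holds for $\phi$, with terms $\cE^\xi$ that satisfy $\sum_\xi\cE^\xi\le\cE(f)$. Also $|\phi(\xi)-\phi(\xi')|^2\le\cE(f)/(m(\xi)\wedge m(\xi'))$ for every jump $\xi\to\xi'$.

By Lemma~\ref{l:geo}(a), we can pass from $\chi$ to either orientation of $Q_k$ by adding particles, following $(k+2)$-paths, and at the end possibly removing one particle. This takes boundedly many steps, and all weights on the way are at least $\rho\,m(\chi)$. Hence
\begin{equation}\label{e:chain}
m(\chi)\phi(\chi)^2=(1+o(1))\,m(\chi)\phi(Q_k)^2+O(\beta^C\cE(f)/\rho).
\end{equation}
Apply \eqref{e:count} with $j=1$, $L=R$ and the base point of a droplet $\chi$ as anchor. Since $\one\{\chi,\text{ not alone}\}\le Y_1$ and $Y_0\le\one\{\chi,\text{ alone}\}+Y_1$, and since $m(Q_k)\phi(Q_k)^2\le\langle f^2\rangle$, we get the second claim in (a).

A stable shape other than $Q_k$ has $m(\chi)\le\ee^{-\epsilon\beta}m(Q_k)$, and $\rho/u\le\ee^{-\epsilon\beta}$. So (b) follows from \eqref{e:chain}, the second claim in (a), Lemma~\ref{l:unstable}, and \eqref{e:count} for $Y_3$ with $L=2R$. The same bounds give
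\[
g_km(Q_k)\phi(Q_k)^2=(1+o(1))\langle f^2\rangle+O(\beta^C\cE(f)/\rho),
\]
and with \eqref{e:chain} this is the first claim in (a).

For (c), write $\xi=Q_k\cup y_1\cup y_2$ and remove first $y_2$ and then $y_1$. This gives
\[
\phi(\xi)^2=(1+o(1))\phi(Q_k)^2+\beta^CO\Big(\frac{\cE^{Q_k\cup y_1}}{\rho^2m(Q_k)}+\frac{\cE(f)}{\rho\,m(Q_k)}\Big).
\]
Multiply by $m(\xi)\varphi(\xi)$ and sum. Since $\sum_{y_2}m(\xi)\le CD^2\rho^2m(Q_k)$, the error is at most $\beta^C\|\varphi\|_\infty(D^2+\rho D^4)\cE(f)$, and $D^2\le1/\rho$.
\end{proof}

\subsection{Recurrence properties}\label{s:rec}

We consider two kinds of \emph{finite systems}. Each has at most $M$ particles on $\Z^2$, is viewed up to translations, and has a stopping time $\sigma$.
\begin{itemize}
\item A \emph{droplet system} consists of a droplet of level $k\ge4$ and of clumps with at most two particles. Here $\sigma$ is the time of the first exit or heavy jump.
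\item A \emph{$\nu$-gas system} consists of clumps with fewer than $\nu$ particles. Here $\sigma$ is the time of the first $\nu$-birth.
\end{itemize}
Killed at $\sigma$, both are reversible for $m$. A system is \emph{$L$-tame} if its droplet, if any, is stable, and every particle outside the droplet is at distance larger than $L$ from all other particles. Put $t_*=\beta^{-6}\ee^{(\Delta+U)\beta/2}$.

\begin{proposition}\label{p:rec}
Let $t_*\le t\le h$ and $L^2=t\ee^{-\sqrt\beta}$. From any initial state, with probability $1-\SES$, either $\sigma\le t/2$ or the system is $L$-tame at some time in $[0,t/2]$.
\end{proposition}

For $t=h$ we have $L=R'$.

\begin{proof}
By Lemma~\ref{l:groups} we may place the system on the torus, with the droplet at $x$, and assume that the droplet stays in $B(x,R/4)$. Let $\Omega$ be the set of states that are not $L$-tame. On $\Omega$, either the droplet is not stable or $Y_1\ge1$, with all particles as anchors. For $f$ vanishing outside $\Omega$, \eqref{e:count} and Lemma~\ref{l:unstable} give
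\[
\langle f^2\rangle\le\beta^C\big(\rho L^2\langle f^2\rangle+L^2\cE(f)\big).
\]
So the Dirichlet eigenvalue of $\Omega$ is at least $\beta^{-C}L^{-2}$. The probability to stay in $\Omega$ up to time $t/2$, starting from $\xi$, is therefore at most $\sqrt{m(\Omega)/m(\xi)}\exp(-\beta^{-C}\ee^{\sqrt\beta})=\SES$.
\end{proof}

\section{Proof of theorems}\label{s:thm}

Section~\ref{s:keyprop} states four propositions, whose proofs are postponed to Section~\ref{s:prop}. Sections~\ref{s:pf12}--\ref{s:pf5} deduce the theorems from them.

\subsection{Key propositions: Propositions \ref{p:intr}--\ref{p:birth}}\label{s:keyprop}

We allow slightly more general initial configurations: droplet $i$ may be any $k_i$-minimiser with at least $n_{k_i-1}+2$ particles. We follow it at level $k_i$, and write $\PP=\PP_\eta$.

Let $\sigma$ be the first time at which a droplet makes an exit or an \emph{accident} occurs. An accident means that, for some $i$, droplet $i$ leaves $B(x_i,R/4)$, or the involved set of a jump that is heavy for droplet $i$ meets $B(x_i,R/2)$. Before $\sigma\wedge T^\star$ the configuration lies in $\Omega_{k_i}$, centred at $x_i$, for every $i$. Note that $\sigma\le\tau$, with equality if $\sigma$ is a standard or a downward exit. Put
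\[
T=\beta^2/\lambda,\qquad \varsigma=\sigma\wedge T^\star\wedge T,\qquad I(t)=\EE[\varsigma\wedge t],\qquad \delta=\lambda^+_{k_1}/\lambda .
\]
All $\lambda_{k_i}^+$ are of order $\rho^2/(u\beta)$, and $\lambda\le Cu^2/\beta$. Hence
\begin{equation}\label{e:delta}
\delta\ge c\,\ee^{-(\Delta-U-\epsilon)\beta},\qquad \frac{\rho^2}{u}\,T\le C\beta^3\delta .
\end{equation}

\begin{proposition}\label{p:intr}
Up to time $\varsigma$, each droplet stays within distance $\beta^C\ee^{(\Delta-U)\beta}$ of its initial position. Moreover, $\PP(\sigma<T^\star\wedge T,\ \sigma\text{ is an accident})=o(\delta)$.
\end{proposition}

A \emph{clean growth} of droplet $i$ is a standard exit at which $B(x_i,R/3)$ contains only the involved particles. A \emph{clean shrinking} is a downward exit that is followed, within time $2h$, by the configuration described in Theorem~\ref{t:return}(b).

\begin{proposition}\label{p:up}
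Uniformly in $0\le s\le t\le T$,
\begin{align*}
\PP(\sigma<T^\star\wedge t,\ \text{upward exit of }i)&\le(1+o(1))\lambda_{k_i}^+I(t)+o(\delta),\\
\PP(\varsigma>s,\ \sigma\le t,\ \text{clean growth of }i)&\ge(1-o(1))\lambda_{k_i}^+[I(t)-I(s)]-o(\delta)\PP(\varsigma>s).
\end{align*}
\end{proposition}

\begin{proposition}\label{p:down}
Uniformly in $0\le s\le t\le T$,
\begin{align*}
\PP(\sigma<T^\star\wedge t,\ \text{downward exit of }i)&\le(1+o(1))\lambda_{k_i}^-I(t)+o(1),\\
\PP(\varsigma>s,\ \sigma\le t,\ \text{clean shrinking of }i)&\ge(1-o(1))\lambda_{k_i}^-[I(t)-I(s)]-o(1)\PP(\varsigma>s).
\end{align*}
\end{proposition}

\begin{proposition}\label{p:birth}
Let $\Theta<2\Delta-U$ and let $\eta$ be dilute. Let $\sigma_0$ be the time of the first $4$-birth that involves no droplet.
\begin{itemize}
\item[(a)] In the setting above, $\PP(\sigma_0<\varsigma)=o(\delta)$.
\item[(b)] If there are no droplets, then, uniformly for $\lambda_0t$ bounded,
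\[
\PP(\sigma_0\le t)=\lambda_0\EE[\sigma_0\wedge t]+o(1),\qquad\PP(\sigma_0\le t,\ \tau_0>\sigma_0+h)=o(1).
\]
\end{itemize}
\end{proposition}

\subsection{Proof of Theorems \ref{t:time} and \ref{t:trans}}\label{s:pf12}

Put $\omega=\PP(T^\star\le\sigma\wedge T)\le\omega^\star(\eta)$. The events in the lower bounds of Propositions~\ref{p:up}--\ref{p:down} are disjoint, so
\[
\lambda[I(t)-I(s)]\le(1+o(1))\PP(\varsigma>s).
\]
With $s=0$ this gives $\lambda I(T)\le1+o(1)$. With $t=s+4/\lambda$ it gives $\PP(\varsigma\ge t)\le\frac12\PP(\varsigma>s)$. Hence $\PP(\varsigma=T)$ is negligible. Comparing the upper and the lower bounds, we find for $t\le T$ that
\begin{align}
\PP(\sigma\le t,\ \text{clean growth of }i)&=\lambda_{k_i}^+I(t)+o(\delta)+O(\omega),\label{e:cg}\\
\PP(\sigma\le t,\ \text{clean shrinking of }i)&=\lambda_{k_i}^-I(t)+o(1)+O(\omega).\label{e:cs}
\end{align}
The same comparison and Proposition~\ref{p:intr} show that $\sigma$ is an accident or an upward exit that is not clean with probability $o(\delta)+O(\omega)$. It is a downward exit that is not clean with probability $o(1)+O(\omega)$. In particular,
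\begin{equation}\label{e:omega}
\PP(\tau\ne\sigma)=o(\delta)+O(\omega),\qquad \omega^\star(\eta)=o(\delta)+O(\omega).
\end{equation}
Summing over all possibilities, we get
\[
I'(t)=\PP(\varsigma>t)=1-\lambda I(t)+o(1)+O(\omega),\qquad t<T.
\]
Therefore $\lambda I(t)=1-\ee^{-\lambda t}+o(1)+O(\omega)$. Insert this into \eqref{e:cg}--\eqref{e:cs} and use \eqref{e:omega} to obtain Theorem~\ref{t:trans}. Theorem~\ref{t:time} follows by summation.\qed

\subsection{Proof of Theorem \ref{t:return}}

By Section~\ref{s:pf12} we may assume that $\tau=\sigma<T^\star\wedge T$ and that the exit is clean. Then (a) holds by the definition of $\sigma$ and Proposition~\ref{p:intr}. For a clean shrinking, (b) holds by definition.

Condition on the past at a clean growth, and put $k=k_i$. By Lemma~\ref{l:groups}, and by Lemma~\ref{l:commit} below with $\ell=2\beta$ and $L=u^{-1/4}$, the droplet reaches $\cB_{k+1}$ within time $h$ with probability $1-o(1)$. At that moment no other particle is within distance $R/20$ of it. By \eqref{e:hit}, unless $T^\star$ has passed, the configuration lies outside the exceptional set for $J=1$, level $k+1$ and radius $R/20$. Restart with these parameters and put $t=\frac12\ee^{(\Delta+\alpha)\beta}$. By Propositions~\ref{p:intr}--\ref{p:down}, with probability $1-o(1)$ there is no exit or accident before $t\wedge T^\star$. Since $t\gg\beta^C/\rho$, Proposition~\ref{p:occ}(a) and Lemma~\ref{l:fk} show that the droplet is then $Q_{k+1}$ and alone at some time before $t$, unless $T^\star$ comes first.\qed

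\subsection{Proof of Theorem \ref{t:horizon}}

By \eqref{e:omega} it suffices to bound $\omega$.

\medskip\noindent{\bf 1.} In case (a), up to and including time $\sigma\wedge\sigma_0$, all clusters outside the droplets have at most three particles. So $T^\star>\sigma\wedge\sigma_0$, and $\omega\le\PP(\sigma_0<\varsigma)=o(\delta)$ by Proposition~\ref{p:birth}(a).

\medskip\noindent{\bf 2.} For case (b) we first show that if $\xi_1,\xi_2$ have at most $n_c+1$ particles each and at least $n_c+2$ together, then
\begin{equation}\label{e:gate}
m(\xi_1)m(\xi_2)\le\ee^{-\Gamma\beta}.
\end{equation}
Put $k_c=2\ell_c-1$, so that $n_{k_c}=n_c$, and $a(j)=n_j\wedge(n_c+1)$ for $2\le j\le k_c+1$. The increments of $a$ lie between $1$ and $\ell_c-1$. If $j_1+j_2=k_c+3$, then $a(j_1)+a(j_2)\le n_c+2$. This is clear for the pairs $(k_c+1,2)$ and $(k_c,3)$, and follows for the others from the convexity of $j\mapsto n_j$. Now let $j_i$ be minimal with $a(j_i)\ge|\xi_i|$, and write $j_1+j_2=k_c+3+d$. Then $d\ge0$, $|\xi_1|+|\xi_2|\le n_c+2+d(\ell_c-1)$ and $p(\xi_i)\ge j_i$. Since $U>(\ell_c-1)\epsilon$, this proves \eqref{e:gate}.

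\medskip\noindent{\bf 3.} The initial law in (b) is at most $\ee^{C\beta}\mu$, so it gives negligible mass to $\cN$. Average it over translations. Consider the pair formed by the configuration and the droplet, killed at an exit or when a cluster outside the droplet has at least $n_c+2$ particles. If $T^\star\le\sigma$, then the second kind of killing occurs by time $T^\star$. At time $0$ it has probability at most $CV\ee^{-(\Gamma-2U)\beta}$, by \eqref{e:dom}.

The killed pair is reversible for $m$. Since $B(x_1,R)$ is empty with $\mu_\cR$-probability $1-o(1)$, its law is bounded by $2m/(Vm(Q_k)m(\cR))$, initially and hence at all times. A jump that creates a cluster of at least $n_c+2$ particles requires a family of neighbouring clusters with at least $n_c+2$ particles in total. A minimal such family splits into two sets as in \eqref{e:gate}, and there are at most $CV$ such families. There are at most $\beta^C$ shapes of the droplet, each of weight at most $m(Q_k)$. So these jumps occur at rate at most $\beta^CV\ee^{-\Gamma\beta}$. The mean of $\omega$ is thus at most $\beta^CV\ee^{-\Gamma\beta}T$. By \eqref{e:delta} this is $o(\delta)$ when $\Theta<\Gamma-(2\Delta-U)$.\qed

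\subsection{Proof of Theorem \ref{t:birth}}\label{s:pf5}

As in Section~\ref{s:pf12}, the first relation in Proposition~\ref{p:birth}(b) shows that $\lambda_0\sigma_0$ converges to a standard exponential variable. Since $\tau_0\ge\sigma_0$ and $\lambda_0h\to0$, the second relation gives the claim.\qed

\section{Proof of propositions}\label{s:prop}

Section~\ref{s:keylem} states three lemmas on finite systems. Sections~\ref{s:pfup}--\ref{s:pfbirth} combine them with the occupation estimates. We drop the index $i$ when a single droplet is considered.

\subsection{Key lemmas: Lemmas \ref{l:point}--\ref{l:esc}}\label{s:keylem}

The first lemma bounds the chance of a rare event in one window, uniformly in the initial state.

\begin{lemma}\label{l:point}
\begin{itemize}
\item[(a)] Let $t_*\le t\le h$. For a $\nu$-gas system of diameter at most $M\beta^2\sqrt t$,
\[
\PP(t<\sigma\le2t)\le\ee^{o(\beta)}(ut)^{2-\nu}.
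\]
\item[(b)] For a droplet system of diameter at most $MD$,
\[
\PP(h<\sigma\le2h,\ \text{$\sigma$ is not a downward exit})\le\ee^{o(\beta)}\kappa .
\]
If the system consists of a stable droplet only, then the condition $\sigma>h$ can be dropped.
\item[(c)] If in (b) the system starts as a droplet $Q_k$ with at most two other particles, and standard exits are excluded as well, then the bound improves to $\ee^{o(\beta)}\kappa q$.
\end{itemize}
\end{lemma}

The second lemma says that a particle close to a minimiser with $n_{k-1}+1$ particles gets built in.

\begin{lemma}\label{l:commit}
Let $\xi\in\cV_k$ have $n_{k-1}+2$ particles and diameter at most $\ell$, where $C_0\le\ell\le L/2$ and $L\le u^{-1/4}$. With probability at least $1-C\log\ell/\log(L/\ell)$, the system started from $\xi$ reaches $\cB_k$ within time $h$, while staying in $\cV_k$ with diameter less than $L$.
\end{lemma}

The third lemma produces the prefactor. It concerns systems of $n_k+2$ particles at level $k\ge3$. Level $3$ means a $4$-gas system of four particles. A standard exit is then a $4$-birth from a cluster of three particles and a singleton that does not change $p$, and $\cS_3$ is the set of states that form one group. A standard exit has conductance $w_k=m(Q_k)\rho^2/u$. Put
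\[
c_k=\frac{4\pi N_k}{U\beta}\,w_k,\qquad\text{so that}\qquad
\lambda_k^+=\frac{c_k}{g_km(Q_k)},\quad\lambda_k^-=\frac{c_{k-1}}{g_km(Q_k)},\quad\lambda_0=Vc_3 .
\]
Define a measure on trajectories and a function of shapes by
\[
\QQ_k=\sum_{\text{standard exits }\xi\to\xi'}w_k\,\PP_\xi,\qquad
\varphi_k(\xi)=\PP_\xi(h<\sigma\le2h,\ \text{$\sigma$ is standard})\,\one_{\cS_k}(\xi).
\]
Let $\QQ_k'$ be defined like $\QQ_k$, with the protocritical shapes replaced by all $(k+1)$-minimisers with $n_k+1$ particles. Both measures have total mass at most $C\beta w_k$. Let $\cA$ be the event that, before the particles form a single clump, the cluster makes an uphill jump or the singleton gets to distance $L_-=\beta^{-3}u^{-1/2}$ from it.

\begin{lemma}\label{l:esc}
Let $k\ge3$.
\begin{itemize}
\item[(a)] $\QQ_k(\cA)\le(1+o(1))c_k$ and $\QQ'_k(\cA)\le Cc_k$.
\item[(b)] The event that $\sigma>2h$ and that the system is $R'$-tame at some time before $h$, with droplet $Q_k$ if $k\ge4$, has $\QQ_k$-measure at least $(1-o(1))c_k$.
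\item[(c)] $\sum_\xi m(\xi)\varphi_k(\xi)=(1+o(1))hc_k$.
\end{itemize}
\end{lemma}

\subsection{Proof of Proposition \ref{p:up}}\label{s:pfup}

{\bf 1.} For a stopping time $\varrho$ we have the window inequality
\begin{equation}\label{e:window}
\PP(2h<\varrho\le\varsigma\wedge t)\le\frac1h\,\EE\int_0^{\varsigma\wedge t}\PP(r+h<\varrho\le r+2h\mid\cF_r)\dd r,
\end{equation}
where $(\cF_r)$ is the natural filtration. Let $\varrho=\sigma$ if $\sigma$ is an upward exit of our droplet, and $\varrho=\infty$ otherwise. At a time $r<\varsigma$ the group of the droplet is a droplet system. If the configuration is not rare, then this group has at most $n_k+2$ particles, and a standard exit is possible only if the group equals $X_r\cap B'$ and lies in $\cS_k$. By Lemmas~\ref{l:groups} and~\ref{l:point}, the integrand is at most $\varphi_k(X_r\cap B')+\psi(X_r)$, where
\[
\psi=\ee^{o(\beta)}\kappa\,\big(q+\one\{\text{rare}\}\big),\qquad\|\varphi_k\|_\infty\le\ee^{o(\beta)}\kappa .
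\]
We have $\kappa/h=\ee^{2\alpha\beta+o(\beta)}\rho^2/u$ and $\kappa/(\rho h)=\ee^{-(\Delta-U-2\alpha)\beta+o(\beta)}$. So Proposition~\ref{p:occ}(b), Lemma~\ref{l:fk} and \eqref{e:delta} give
\begin{equation}\label{e:psi}
\frac1h\,\EE\int_0^\varsigma\psi(X_r)\dd r\le\ee^{o(\beta)}\Big(\ee^{-\alpha\beta}\frac{\rho^2}{u}T+\frac{\kappa}{\rho h}\Big)=o(\delta).
\end{equation}
Similarly, Proposition~\ref{p:occ}(c) and Lemma~\ref{l:esc}(c) give, for all $s\le t\le\varsigma$,
\begin{equation}\label{e:main}
\frac1h\int_s^t\varphi_k(X_r\cap B')\dd r=(1+o(1))\lambda_k^+(t-s)+o(\delta).
\end{equation}
Finally, $\PP(\varrho\le2h)\le\ee^{o(\beta)}\kappa=o(\delta)$ by Lemma~\ref{l:point}(b). This proves the upper bound.

\medskip\noindent{\bf 2.} Let $r<\varsigma$ and $X_r\cap B'\in\cS_k$. By the first claim of Proposition~\ref{p:intr}, whose proof does not use the present step, no droplet is close enough to the boundary of its ball of radius $R/4$ to leave it within time $2h$. Let $b(r)$ be the probability that the other groups, evolving independently, cause an exit or an accident within time $2h$. By Lemma~\ref{l:groups}, $\sigma$ lies in $(r+h,r+2h]$ and is a clean growth of our droplet with conditional probability at least $\varphi_k(X_r\cap B')(1-b(r))$. Moreover $b(r)\le\PP(\sigma\le r+2h\mid\cF_r)$, so
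\begin{equation}\label{e:compete}
\EE\int_{s\wedge\varsigma}^\varsigma b(r)\dd r\le2h\,\PP(\varsigma>s).
\end{equation}
Integrate over $s\le r<\varsigma\wedge(t-2h)$. A given value of $\sigma$ is counted for a set of times $r$ of length at most $h$. The lower bound now follows from \eqref{e:main} and \eqref{e:compete}, because $\|\varphi_k\|_\infty$ and $\lambda_k^+h$ are $o(\delta)$.\qed

\subsection{Proof of Proposition \ref{p:intr}}

We know nothing about the clusters outside $B(x,R)$. We show that they cannot approach the droplet, either by moving or by repeatedly giving birth to new clusters nearby.

\medskip\noindent{\bf 1. Two counts.} A jump $\zeta\cup y\to\zeta\cup y'$ \emph{marks} the site $y$ if $y$ is exposed, has no neighbour in $\zeta$, and lies within distance $\beta^2$ of $\zeta$. By \eqref{e:rough} with $A=\beta^C$, the total rate of marking jumps in $B(x,R)$ is $\preceq\beta^C\rho$ on $\cX^*$, with error $1$.

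In a $3$-birth the jumping particle has no neighbour either before or after the jump, because the lattice has no triangles. So the conductance is $\rho\,m(\zeta)$. Moreover, $\zeta$ has two light particles within distance $C\beta$ of $y$. Apply \eqref{e:rough} with $A=\beta^CY_1$, where the anchors are the particles in $B(x,2R)$ and $L^2=1/u$, and then apply \eqref{e:count}. We find that the total rate of $3$-births in $B(x,R)$ is $\preceq\beta^C\rho^2/u$, with error $1$.

A counting process whose compensator is at most $a$ exceeds $3(a+\beta^2)$ with probability $\SES$. By Lemma~\ref{l:fk} and \eqref{e:delta}, up to time $\varsigma$ the ball $B(x,R)$ therefore sees
\begin{equation}\label{e:counts}
\text{at most $\beta^C\ee^{(\Delta-U)\beta}$ marked sites}\quad\text{and}\quad\text{at most $\beta^C$ $3$-births}.
\end{equation}

\noindent{\bf 2. Clumps leave a trail.} Suppose that at time $t$ the particle at $v$ is not a singleton. We claim that within distance $\beta^2$ of $v$ there is a site that was marked before $t$ or occupied at time $0$.

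Let $Z$ be the union of the one or two rectangles of the hull of $X_t$ that contain $v$ and a second particle within distance $\beta$ of $v$. Then $Z$ contains two particles, and every rectangle of the hull that meets $Z$ lies in $Z$. Follow the trajectory backwards. A jump to a site in the hull keeps the particle in its rectangle and cannot enlarge the hull, so it preserves both properties. A jump to a site $y$ outside the hull enlarges the hull only within a bounded distance of $y$, so it also preserves them unless $y$ is within a bounded distance of $Z$. In that case $y$ is marked: it is exposed, and its only neighbour in the hull is the site just vacated. If this never happens, then $Z$ is occupied at time $0$. This proves the claim.

The droplet moves by at most $C\beta$ in one jump. So the claim and \eqref{e:counts} give the bound on its displacement, which is $o(R)$.

\medskip\noindent{\bf 3. The front.} Let $d(t)$ be the minimum of $3R/4$ and the distances from $x$ to the involved sets, before and after the jump, of all heavy jumps up to time $t$. Apart from the droplet, every clump at distance less than $d(t)$ from $x$ has at most two particles. An accident at this droplet requires $d$ to drop to $R/2$.

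By Step 2, each drop of size at most $\beta^2$ takes place within $C\beta^2$ of the distance from $x$ to a marked site. By \eqref{e:counts}, these drops add up to $o(R)$. Each larger drop is a $3$-birth, since an involved set has diameter at most $C\beta$. So the drops with size between $\beta^2$ and $4MD$ add up to at most $\beta^CD=o(R)$. Hence an accident requires a drop larger than $4MD$. Let $\varrho$ be the time of the first one.

Let $r\in[\varrho-2h,\varrho-h)$. The particles involved in this birth belong to one group at time $r$, and this group stays at distance less than $d(\varrho-)$ from $x$. If it is the group of the droplet, then the birth is its first heavy jump. If not, then it is a $3$-gas system, this is its first $3$-birth, and $X_r$ is rare. There are at most $M$ groups in $B(x,R)$. By Lemma~\ref{l:point}, the integrand in \eqref{e:window} is at most $\psi(X_r)$, and \eqref{e:psi} applies. Up to time $2h$ only the particles of the initial droplet can be in $B(x,3R/4)$, so $\PP(\varrho\le2h\wedge\varsigma)\le\ee^{o(\beta)}\kappa=o(\delta)$.\qed

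\subsection{Proof of Proposition \ref{p:down}}

An \emph{attempt} starts when the droplet makes an uphill jump from a shape in $\cB_k$. It ends when the droplet is back in $\cB_k$, or at time $\sigma$. Every downward exit ends an attempt that began with an excitation.

\medskip\noindent{\bf 1. Attempts in a finite system.} Consider the system of $n_{k-1}+2$ particles at level $k$. Let $\mathbb A$ be the sum, over the uphill jumps from $\cB_k$, of the conductance of the jump times the law of the subsequent trajectory. We claim that
\begin{align}
\mathbb A(\text{the attempt ends in a downward exit within time }2h)&\le(1+o(1))c_{k-1},\label{e:A1}\\
\mathbb A(\text{the attempt reaches an $R'$-tame state with a trap})&\le Cc_{k-1},\label{e:A2}\\
\mathbb A(\text{the attempt ends in a clean shrinking, completed by time }2h)&\ge(1-o(1))c_{k-1}.\label{e:A3}
\end{align}
Call a jump $\xi'\to\xi$ a \emph{departure} if it is not an exit and it breaks up a single clump. By Lemma~\ref{l:geo}(b), $\xi$ is a minimiser plus a singleton. So departures are the reversals of the jumps that define $\QQ'_{k-1}$. By reversibility, the $\mathbb A$-mean number of times that the attempt uses $\xi'\to\xi$ within time $t$ equals
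\[
w_{k-1}\,\PP_{\xi'}(\cB_k\text{ is reached within time $t$ and before }\sigma).
\]
This is at most $w_{k-1}$. For $t=h$ it is at least $(1-o(1))w_{k-1}$, by Lemma~\ref{l:commit} with $\ell=2\beta$ and $L=u^{-1/4}$.

In \eqref{e:A1} and \eqref{e:A2}, some departure is followed by the event $\cA$. This gives \eqref{e:A2} by Lemma~\ref{l:esc}(a). In \eqref{e:A1}, consider the last departure. If it leaves a trap, then an excitation must follow within time $2h$, which contributes at most $C\beta qw_{k-1}=o(c_{k-1})$. The other departures contribute at most $\QQ_{k-1}(\cA)$. This gives \eqref{e:A1}. Finally, a departure that leaves a protocritical cluster and is followed by the event in Lemma~\ref{l:esc}(b) produces a clean shrinking. An attempt contains at most one such departure, and \eqref{e:A3} follows.

\medskip\noindent{\bf 2. Attempts in the gas.} When the droplet is alone at the start of an attempt, it evolves for a time $2h$ as in Step 1, by Lemma~\ref{l:groups}. Let $E$ be one of the three events above. Attempts that realise $E$ start from $\chi\in\cB_k$ at a rate $a_\chi$, where $\sum_\chi m(\chi)a_\chi=\mathbb A(E)$, and $a_\chi\le Cu^2$ by Lemma~\ref{l:exc}. Note that $u^2/\rho=\ee^{-\epsilon\beta}$. By Proposition~\ref{p:occ}(a) and Lemma~\ref{l:fk}, the mean number of such attempts that start in $[s,\varsigma\wedge t)$ is
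\begin{equation}\label{e:att}
(1+o(1))\frac{\mathbb A(E)}{g_km(Q_k)}\,[I(t)-I(s)]+O(\beta^C\ee^{-\epsilon\beta})\,\PP(\varsigma>s).
\end{equation}
For the lower bound use \eqref{e:A3}, with $t-2h$ in place of $t$. As in \eqref{e:compete}, the mean number of these attempts that are cut short by the other groups is at most $Cu^2\cdot2h\,\PP(\varsigma>s)$. At most one attempt is not cut short, and the lower bound follows.

\medskip\noindent{\bf 3. Upper bound.} We have $u^2m(\chi)=w_{k-1}$ for $\chi\in\cB_k$, and $u^2m(\chi)=\ee^{-\epsilon\beta}w_{k-1}$ for a trap. By Lemma~\ref{l:exc} and Proposition~\ref{p:occ}(a), the mean number of excitations before $\varsigma$ that start from a trap, or from a droplet in $\cB_k$ that is not alone, is at most
\[
\beta^C\big[(\rho R^2+\ee^{-\epsilon\beta})\lambda_k^-T+\ee^{-\epsilon\beta}\big]=o(1).
\]
So we may ignore these. By \eqref{e:A1} and \eqref{e:att}, the attempts of duration at most $2h$ contribute at most $(1+o(1))\lambda_k^-I(t)+o(1)$.

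By Proposition~\ref{p:rec}, a longer attempt reaches a tame state within time $h$, and the droplet is then a trap. By \eqref{e:A2}, the mean number of such attempts is at most $C\lambda_k^-I(t)+o(1)$. It suffices to show that each of them ends in a downward exit with conditional probability $o(1)$. By Lemma~\ref{l:geo}(b,c), without an excitation a trap remains a trap until the droplet has $n_{k-1}+2$ particles and diameter at most $C_0$. From that time on the droplet evolves as a finite system until it reaches $\cB_k$ or diameter $\beta$, because the arrival of a further particle would be an upward exit. By Lemma~\ref{l:commit} with $\ell=C_0$ and $L=\beta$, it fails to reach $\cB_k$ first with probability at most $C/\log\beta$.\qed

\subsection{Proof of Proposition \ref{p:birth}}\label{s:pfbirth}

{\bf 1. The first window.} Consider the scales $t=2^{-j}h\ge t_*$. At the smallest one, every group other than a droplet has at most three particles, because $\eta$ is dilute. So there is no $4$-birth before that time. Outside a negligible set of $\eta$, the number of such groups at scale $t$ with at least four particles is at most $\beta^C(1+V\rho^4t^3)$; see Appendix~\ref{a:env}. By Lemmas~\ref{l:groups} and~\ref{l:point}(a), a $4$-birth away from the droplets occurs within time $2h$ with probability at most
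\[
\ee^{o(\beta)}\sum_t\frac{1+V\rho^4t^3}{(ut)^2}\le\ee^{-(\Delta-U)\beta+o(\beta)}.
\]

\noindent{\bf 2. Proof of (a).} A $4$-birth at time $\sigma_0<\varsigma$ lies outside the balls $B(x_i,R/2)$, so it takes place in a $4$-gas system. Take all particles as anchors and $L=R$. By \eqref{e:count},
\begin{equation}\label{e:Yj}
Y_j\preceq C\rho V(\rho R^2)^j\qquad\text{with error }\rho VR^2 .
\end{equation}
The number of $4$-gas systems with at least four particles is at most $Y_3$. By \eqref{e:window} and Lemma~\ref{l:point}(a),
\[
\PP(2h<\sigma_0<\varsigma)\le\ee^{o(\beta)}\big(V\rho^4u^{-2}T+\rho V\kappa^2\big).
\]
Since $\Theta<2\Delta-U$, the factor $V\rho^2/u$ is exponentially small, and $\rho V\kappa^2\le\ee^{-(\Delta-U-2\alpha)\beta}$. By \eqref{e:delta}, this bound and that of Step 1 are $o(\delta)$.

\medskip\noindent{\bf 3. Proof of (b).} Here $T^\star>\sigma_0$. Let $F(\eta)$ be the sum of $\varphi_3(\eta\cap B(x,R))$ over the sites $x$ that are the base point of $\eta\cap B(x,R)$. From a set in $\cS_3$ with base point $x$, remove the other three particles one by one with \eqref{e:sharp}, each time choosing a particle with at most one neighbour. The sets that pass through a given smaller set $\xi$ have total weight at most $CD^2\rho\,m(\xi)$. After summation over $x$, each term $\cE_\zeta(f)$ occurs at most $2\rho V$ times. At the end,
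\[
\sum_x\rho\,\phi_{B(x,R)}(\{x\})^2=(1+o(1))\rho V\langle f^2\rangle
\]
by the definition of $\cX^*$. With Lemmas~\ref{l:point}(a) and~\ref{l:esc}(c) we obtain
\[
F/h\simeq Vc_3=\lambda_0\qquad\text{with error }\ee^{o(\beta)}\rho V\kappa^2 .
\]
There are at most $Y_4$ groups with at least four particles that are not counted in $F$. By \eqref{e:Yj}, they contribute $o(1)$ to \eqref{e:window}. For the groups counted in $F$, the non-standard births have total conductance at most $\beta^Cuw_3$, see \eqref{e:nonst}. So the function defined like $\varphi_3$ for these births has $m$-sum $o(hc_3)$, and the same removal argument shows that they too contribute $o(1)$. With Step 1, we get $\PP(\sigma_0\le t)\le\lambda_0\EE[\sigma_0\wedge t]+o(1)$.

The argument of Step 2 in Section~\ref{s:pfup}, with $\|F\|=o(1)$, gives the same expression as a lower bound for the probability that $\sigma_0\le t$ and that $\sigma_0$ is a standard birth in a group counted in $F$. By Lemma~\ref{l:commit} with $k=4$, such a birth produces a $2\times2$ square within time $h$ with probability $1-o(1)$. Both claims follow.\qed

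\section{Proof of lemmas}\label{s:lem}

Sections~\ref{s:pfpoint}--\ref{s:pfesc} prove Lemmas~\ref{l:point}--\ref{l:esc}. Only finite systems appear here.

\subsection{Proof of Lemma \ref{l:point}}\label{s:pfpoint}

We write the proof for $t=h$. For (a) at another scale, replace $h$ by $t$ in $q$, $\kappa$ and $D$. The number of particles is fixed, so $m$ is proportional to
\[
\hat m(\xi)=u^{p(\xi)}q^{-|\xi|}.
\]
A singleton has weight $1/h$. A clump of $a\le3$ particles has $p\ge a+1$, and hence weight at most $\kappa^{a-1}/h$. By Lemma~\ref{l:groups} the diameter stays below $CD$. So summing over the shapes and positions of such clumps, when they are not involved in a jump, costs a factor of at most $\beta^C$.

\medskip\noindent{\bf 1. Smoothing.} By Proposition~\ref{p:rec} and the strong Markov property, we may start from an $L$-tame state, with $L^2=h\ee^{-\sqrt\beta}$, and bound the probability that $h/2<\sigma\le2h$. Let $\chi$ be the droplet in this state and $n=|\chi|$. Up to time $t_1=L^2/\beta^4$, the other particles are independent random walks, and are independent of the particles of $\chi$. Their transition probabilities at time $t_1$ are at most $C/t_1=\ee^{o(\beta)}/h$. By reversibility, the law of the shape formed by the particles of $\chi$ is at most $\hat m/\hat m(\chi)$. Hence, on $\{\sigma>t_1\}$ and up to $\SES$, the law at time $t_1$ is at most
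\[
\ee^{o(\beta)}\frac{\hat m}{\hat m(\chi)}\,\one\{\text{the droplet has at most $n$ particles}\}.
\]
For a gas system one particle serves as the origin, and the bound is $\ee^{o(\beta)}h\,\hat m$.

\medskip\noindent{\bf 2. Gas systems.} The last bound persists in time. The involved set of a $\nu$-birth has $a\ge\nu$ particles in at least two clumps, so it has $p\ge a+2$ and weight at most $u^2\kappa^\nu$. There are at most $\beta^C$ such sets. The probability in (a) is thus at most $\ee^{o(\beta)}h^2u^2\kappa^\nu=\ee^{o(\beta)}\kappa^{\nu-2}$.

\medskip\noindent{\bf 3. Droplet systems.} By reversibility, the probability that $\sigma\in(t_1,2h]$ and that $\sigma$ is a given jump $\xi\to\xi'$ is at most
\begin{equation}\label{e:rev}
\ee^{o(\beta)}h\,\frac{\hat m(\xi)\wedge\hat m(\xi')}{\hat m(\chi)}\;\PP_\xi\big(\text{the droplet has at most $n$ particles at some time before }2h\wedge\sigma\big).
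\end{equation}
Let the droplet of $\xi$ have $n''$ particles and half-perimeter $p''$, and put $\iota=\one\{p''>k\}$. To get down to $n$ particles it needs an excitation at each of the sizes $n''-\iota,\dots,n+1$, all of which are at least $n_{k-1}+2$. By Lemma~\ref{l:exc}, the last factor in \eqref{e:rev} is at most $Cq^{(n''-\iota-n)_+}$. This compensates for the weight that the droplet gains by absorbing particles.

Consider an upward exit whose involved set has $n'$ particles, and let $p'$ be the larger of its two half-perimeters. Put $j=n'-n''+\iota$. Then $p'-k\ge\max\{3,j+1\}$, since each further clump adds more to $p$ than to the number of particles. So the upward exits contribute at most $\ee^{o(\beta)}$ times
\[
h\,u^{p'-k}q^{-(n'-n)}q^{(n''-\iota-n)_+}\le h\,u^{\max\{3,j+1\}}q^{-j}\le hu^3q^{-2}=\kappa .
\]
A heavy jump is a $3$-birth at one of at most $CD^2$ positions. These contribute at most $\ee^{o(\beta)}h^2u^2\kappa^3\cdot u^{p''-k}q^{-\iota}\le\ee^{o(\beta)}\kappa$. This proves (b). For a stable droplet with no other particles, Step 1 is not needed and we may take $t_1=0$.

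\medskip\noindent{\bf 4. Proof of (c).} If $\chi\ne Q_k$, then an excitation has occurred before the tame state was reached, which gives an extra factor $Cq$. Let $\chi=Q_k$, and bound the last factor in \eqref{e:rev} by $1$. At a heavy jump the droplet has at most $n_k-1$ particles, which gives an extra factor $q$. For an upward exit, $hu^{p'-k}q^{-(n'-n_k)}\le\kappa q$ unless $n'=n_k+2$ and $p'=k+3$. In that case the involved set is a protocritical droplet and a singleton, and the exit is standard. The only other candidate is $Q_k$ and a pair of neighbouring particles, from which every jump is uphill.\qed

\medskip
For later use we record that, for $n_k+2$ particles and diameter at most $CD$,
\begin{equation}\label{e:nonst}
\text{the jumps at $\sigma$ that are neither standard nor downward have total conductance}\le\beta^Cqw_k .
\end{equation}
For $k\ge4$ this is Step 4, because $m=(hw_k/\kappa)\,\hat m/\hat m(Q_k)$. For $k=3$, a non-standard birth has $p\ge7$ before or after the jump, which even gives $\beta^Cuw_3$.

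\subsection{Proof of Lemma \ref{l:commit}}

Put $w=w_{k-1}$, the weight of a shape with $n_{k-1}+2$ particles and $p=k+2$. Collapse into one point $Z$ all shapes that lie outside $\cV_k$ or have diameter at least $L$. By Lemma~\ref{l:geo}(b), the remaining network consists of a bounded set of shapes and boundedly many copies of a planar domain. Its conductances are at least $w$, and equal to $w$ in the planar part. Every shape in it is joined to $\cB_k$. Hence $\capa(\xi,\cB_k)\ge cw/\log\ell$.

Use a test function that is $1$ for diameters up to $\ell$, is $0$ on $Z$, and is linear in the logarithm of the diameter in between. Jumps out of $\cV_k$ have conductance at most $uw$. Therefore
\[
\capa(\xi,Z)\le Cw\Big(\frac1{\log(L/\ell)}+uL^2\Big)\le\frac{Cw}{\log(L/\ell)}.
\]
The shapes outside $\cB_k\cup Z$ have total weight at most $Cw(u^{-1}+L^2)$. By \eqref{e:net}, $Z$ is hit first with probability at most $C\log\ell/\log(L/\ell)$, and the mean hitting time of $\cB_k\cup Z$ is at most $Cu^{-1}\log\ell=Ch\kappa\log\ell$. Markov's inequality completes the proof.\qed

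\subsection{Proof of Lemma \ref{l:esc}}\label{s:pfesc}

Write $w=w_k$ and $\QQ=\QQ_k$.

\medskip\noindent{\bf 1. Proof of (a).} Suppress the uphill jumps of the cluster. It then stays in its circumscribed rectangle and remains protocritical, and the singleton is a random walk. The $\QQ$-measure of reaching distance $L_-$ before a single clump forms is a capacity. Let $y$ be the position of the singleton relative to a corner of the rectangle. Take the test function that is $1$ for $|y|_2\le2\beta$, is $0$ for $|y|_2\ge L_-/2$, and is linear in $\log|y|_2$ in between. It bounds the capacity by
\[
(1+o(1))\,N_kw\,\frac{2\pi}{\log L_-}=(1+o(1))c_k .
\]
The walk reaches distance $L_-$ in mean time at most $CL_-^2$. So a suppressed jump comes first with probability at most $CuL_-^2=C\beta^{-6}$, which adds $O(\beta^{-5}w)=o(c_k)$. The same argument applies to $\QQ_k'$.

\medskip\noindent{\bf 2. Escape to infinity.} Consider the network of all states of the system. Keep the jumps that do not stop it, let the standard exits lead to a single point $\dagger$, and delete the other stopping jumps. In this network the $\QQ$-measure of never reaching $\dagger$ is the infimum of $\cE(G)$ over finitely supported $G$ with $G(\dagger)=1$. We show that this infimum is at least $(1-o(1))c_k$. We may assume that $\cE(G)\le c_k$.

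Put $L=\beta u^{-1/2}$. For $j\ge0$, let $S_j$ and $S_j'$ be squares of side $2^jL$ at distance $2^jL$ from the origin, to its right and to its left. Place a protocritical cluster $\chi$ so that it contains the origin. We claim that
\begin{equation}\label{e:avg}
\frac1{|S_0|}\sum_{y\in S_0}G(\chi\cup y)=O(1/\beta).
\end{equation}
With $y$ uniform in $S_0$, follow a $(k+2)$-path of bounded length from $\chi$ to $Q_k\cup y'$, with $y'$ to the left of $Q_k$. Then move $y'$ to a uniform site of $S_0'$, move $y$ to a uniform site of $S_1$, move $y'$ to $S_1'$, and so on. Each particle stays on its own side. All conductances used are at least $uw$. At stage $j$ the moving particle sees a resistance of at most $C(j+\beta)/(uw)$. The other particle is uniform on at least $c4^jL^2$ sites, and different sites use different jumps. So the mean of $G$ changes by at most
\[
\Big(\frac{C(j+\beta)\,\cE(G)}{uw\,4^jL^2}\Big)^{1/2}\le C\Big(\frac{j+\beta}{4^j\beta^3}\Big)^{1/2}.
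\]
These changes add up to $O(1/\beta)$, and the mean is eventually $0$. This proves \eqref{e:avg}.

Now apply \eqref{e:rw} to $y\mapsto G(\chi\cup y)$, extended by $1$ to the sites within distance $\beta$ of $\chi$. By \eqref{e:avg}, the jumps of $y$ contribute at least $(1-o(1))2\pi w/\log L$ to $\cE(G)$. Different shapes $\chi$ use different jumps, so $\cE(G)\ge(1-o(1))c_k$.

\medskip\noindent{\bf 3. Proof of (b).} The system agrees with the chain of Step 2 until it makes a deleted jump. By reversibility, for every state $\xi$,
\begin{equation}\label{e:dual}
\QQ(X_t=\xi,\ \sigma>t)\dd t=m(\xi)\,\PP_\xi(\sigma\in\mathrm dt,\ \sigma\text{ is standard}).
\end{equation}
So the $\QQ$-mean time spent in $\xi$ is at most $m(\xi)$, and the $\QQ$-measure of stopping at a given jump is at most its conductance. By \eqref{e:nonst}, the deleted jumps other than downward exits occur within time $2h$ with $\QQ$-measure at most $\beta^Cqw$. A downward exit, or any drop of the droplet below $n_k$ particles, requires an excitation. Within time $2h$ this has $\QQ$-measure at most $C\beta qw$. Both terms are $o(c_k)$. Now Step 2 and Proposition~\ref{p:rec} give (b).

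\medskip\noindent{\bf 4. Proof of (c).} Up to $\SES$, $\sigma>h$ implies $\cA$. So (a) and (b) give $\QQ(\sigma>t)=(1+o(1))c_k$ for $h\le t\le2h$. Integrate \eqref{e:dual} over these $t$ and sum over all $\xi$. The result is $(1+o(1))hc_k$. It remains to discard the states outside $\cS_k$. Those that do not form one group contribute $\SES$, by Lemma~\ref{l:groups} applied to the left side of \eqref{e:dual}. For $k\ge4$, those whose droplet is not $Q_k$ have total weight at most $\beta^C(q+\kappa)hw/\kappa$. By Lemma~\ref{l:point}(b) they contribute at most $\ee^{o(\beta)}(q+\kappa)hw=o(hc_k)$.\qed

\appendix

\section{Environment estimates}\label{a:env}

Deleting the clusters with more than $n_c+2$ particles maps $\cR_K$ to $\cR$. It removes at most $K$ particles, and the possible deleted sets have total weight at most $\ee^{C\beta}$, with $C$ independent of $M$. So $m(\cR_K)\le\ee^{C\beta}m(\cR)$, and it suffices to prove the estimates for $\mu_\cR$, with some room to spare.

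The set $\cR$ is closed under deletion of clusters. Hence, for distinct $\chi_1,\dots,\chi_j$,
\begin{equation}\label{e:dom}
\mu_\cR(\chi_1,\dots,\chi_j\text{ are clusters})\le\prod_im(\chi_i).
\end{equation}
Consequently, if a collection of families of clusters has total weight $W$, then $j$ disjoint ones are present with probability at most $W^j/j!$. This is $\SES$ for $j\ge6W+\beta^2$. The weight $m(Q_k)$ decreases in $k$ for $2\le k\le2\ell_c-1$, and $U>2\epsilon$. So every cluster allowed in $\cR$ has weight at most $\rho$, and at most $\rho^2/u$ if it is not a single particle.

\medskip\noindent$\bullet$ A ball of radius $4R$ with more than $M-K$ particles meets at least $j=(M-K)/(n_c+2)$ clusters. Such a ball exists with probability at most $V(C\rho R^2)^j$, which is negligible.

\medskip\noindent$\bullet$ The clusters with at least two particles and the pairs of clusters within distance $R$ have total weight at most $C\rho V\cdot\rho R^2$. So, up to $\SES$, a maximal disjoint collection of them has at most $\rho V/\beta$ members. By the previous item, at most $C\rho V/\beta$ particles then have another particle within distance $R$.

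\medskip\noindent$\bullet$ Condition on the clusters with at least two particles, and assume that they hold at most $\rho V$ particles. Let $\pi_j$ be the probability of having $j$ further particles. Inserting a particle shows that $\pi_{j+1}/\pi_j\le\rho V/(j+1)$, with equality up to a factor $1+O(\rho)$ for $j\le2\rho V$. Since $\rho V$ is exponentially large, $|j-\rho V|\le\rho V/\beta$ up to $\SES$. This completes the proof of Lemma~\ref{l:env}.

\medskip\noindent$\bullet$ Let $t_*\le t\le h$. In a dilute configuration, a group at scale $t$ that has at least four particles and is not a droplet contains a family of at most four clusters within distance $C\beta^2\sqrt t$ of each other, each with at most three particles, and with at least four in total. Since $u^{-1}\le t\le\rho^{-1}$, these families have total weight at most $\beta^CV\rho^4t^3$. This gives the bound used in Section~\ref{s:pfbirth}.

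\section{Geometry of droplets}\label{a:geo}

We prove Lemma~\ref{l:geo}.

\medskip\noindent(a) The complement of a $k$-minimiser $\chi$ is connected, so the extra particle can be moved to any empty site along a $(k+2)$-path. If $\chi$ is not a rectangle, then some empty site has two neighbours in $\chi$, and filling it gives a $k$-minimiser.

Let $\chi=[1,b]\times[1,a]$ with $b>a$. Put the extra particle at $(b-1,a+1)$, so that $p=k+1$. One round consists of shifting the particles of column $b$ up by one site, and then the particles of row $a+1$ left by one site. In each shift the particles move one at a time, starting with the leading one. The first move raises $p$ by at most $1$, the intermediate moves do not raise it, and after the last move $p\le k+1$. A round transfers one particle from the column to the row. If $b\ge a+2$, then after $a$ rounds the column is empty and the row has $a+1\le b-1$ particles. This is a $k$-minimiser. If $b=a+1$, then after $a-1$ rounds we have the other orientation of $Q_k$ plus one particle.

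\medskip\noindent(b) Call a shape split if it is a $k$-minimiser plus a particle without neighbours. Every element of $\cV_k$ is the end of a $(k+2)$-path that starts from a $k$-minimiser or from a split shape. Consider the last shape of either kind on this path. If it is the end of the path, then we are done. If not, then its diameter is bounded, since otherwise the next shape would be split as well. From there on the circumscribed rectangle cannot grow. Indeed, a particle that steps out of it has no neighbours, and leaves behind more than $n_{k-1}$ particles with $p\le k$, which makes the shape split.

\medskip\noindent(c) A particle that steps out of the rectangle along a $(k+1)$-path leaves behind at least $n_{k-1}$ particles with $p\le k-1$. These form $Q_{k-1}$, so the initial shape would be $(k-1)$-protocritical. The same would hold if the path met a $(k-1)$-protocritical shape.\qed

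\end{document}
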